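\documentclass[12pt,a4paper,twoside]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\cM{{\mathcal M}}
\newcommand\ccM{\overline{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\cC{{\mathscr C}}
\newcommand\cR{{\mathscr R}}
\newcommand\cA{{\mathscr A}}
\newcommand\GG{\Gamma}
\newcommand\Ld{\Lambda}
\newcommand\ld{\lambda}
\newcommand\sg{\sigma}
\newcommand\gm{\gamma}
\newcommand\ra{\rightarrow}
\newcommand\ol{\overline}
\newcommand\td{\tilde}
\newcommand\ssm{\smallsetminus}
\newcommand\Tw{\mathrm{Tw}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\aut{\mathrm{Aut}}
\newcommand\out{\mathrm{Out}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
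\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Level structures with prescribed ramification\\ and smooth Galois coverings\\
of moduli spaces of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP\Xi\ccM_{g,n}(\mu)$ be the compactification, by multi-scale differentials, of a
projectivized stratum of abelian differentials.

By a theorem of Looijenga \cite{L}, the moduli space of stable curves is the quotient of a smooth
projective variety by a finite group. We prove that the same is true of the coarse space of
$\PP\Xi\ccM_{g,n}(\mu)$, for every signature $\mu$, holomorphic or meromorphic. The covering is
given by a level structure and is branched only along the boundary.

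This requires level structures whose ramification indices can be chosen divisor by divisor. They
are constructed in \S\S 2--4. In particular, it is shown that Dehn twists are \emph{omnipotent}: up
to one fixed factor $N$, the orders of twists of distinct topological types can be prescribed
arbitrarily in a finite quotient of the mapping class group.

In \S 5, we deduce that every vector of ramification indices divisible by $N$ is realized by a
smooth projective Galois covering of $\ccM_{g,n}$. This solves a problem of Eyssidieux and Funar
\cite{EF} for all such vectors. Multi-scale differentials are treated in \S 6.
\end{abstract}

\section{Level structures and their ramification}\label{levels}

We begin with some notation and with the problem to be studied. Let $S$ be an oriented surface of
genus $g$ with $n$ punctures, where $2g-2+n>0$ and $3g-3+n>0$. Let $\Pi$ be its fundamental group
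and $\GG$ its pure mapping class group, which is the fundamental group of the complex moduli stack
$\cM_{g,n}$. An odd prime $p$ is fixed throughout the paper.

By a \emph{curve} on $S$, we mean the isotopy class of an essential, non-peripheral simple closed
curve. The set of curves is denoted by $\cC$, and its finitely many $\GG$-orbits are the
\emph{topological types}. A \emph{multicurve} $\sg$ is a set of distinct, pairwise disjoint curves.
The Dehn twists $\tau_\gm$, for $\gm\in\sg$, form a basis of a free abelian group
$\Tw(\sg)<\GG$, which we identify with $\Z^\sg$.

We call a subgroup $K$ of $\Pi$ \emph{invariant} if it is normal, of finite index and preserved by
the outer action of $\GG$. It defines a Galois covering $S_K\ra S$ with group $G_K:=\Pi/K$, to which
all elements of $\GG$ lift. The closed surface obtained from $S_K$ by adding the missing points is
denoted by $\ol S_K$. An \emph{elevation} of a curve $\gm$ is a component of its inverse image in
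$S_K$. The group $G_K$ permutes the elevations of $\gm$ transitively. Their stabilizers are the
conjugates of the cyclic group $\langle\gm\rangle_K$ generated by the image of a loop freely
homotopic to $\gm$.

A \emph{congruence subgroup} of $\GG$ is one which contains the kernel of $\GG\ra\out(G_K)$, for
some invariant $K$. An example is the kernel $\GG(p)$ of the action on $H_1(S,\F_p)$. Two classical
facts will be needed. The first is Serre's lemma and the second follows from Corollary~1.8 in
\cite{Iv}.
\begin{enumerate}
\item[(S)] A finite group of orientation preserving diffeomorphisms of a closed surface of genus
$\geq 2$ acts faithfully on its first homology group with $\F_p$ coefficients.
\item[(I)] The group $\GG(p)$ is torsion-free. If a non-zero power of $f\in\GG(p)$ lies in
$\Tw(\sg)$, then so does $f$.
\end{enumerate}

A finite index subgroup $\Ld$ of $\GG$ defines an \'etale covering of $\cM_{g,n}$, called a
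\emph{level structure}. Its behavior near the Deligne--Mumford boundary is governed by the lattices
$\Ld\cap\Tw(\sg)$.

\begin{definition}\label{ramification}
Let $k\co\cC\ra\Z_{>0}$ be a function. We say that $\Ld$ \emph{has ramification $k$} if, for every
multicurve $\sg$,
$$\Ld\cap\Tw(\sg)=\bigoplus_{\gm\in\sg}k(\gm)\Z.$$
\end{definition}

A normal subgroup $\Ld$ of $\GG$ with this property, contained in $\GG(p)$, gives a smooth projective
Galois covering of $\ccM_{g,n}$, with ramification index $k(\gm)$ along the boundary divisor where
$\gm$ is pinched (cf.\ Section~\ref{stable}). Looijenga \cite{L} found smooth Galois coverings for
$n=0$. Other constructions are due to Pikaart and de Jong \cite{PJ}, Boggi and Pikaart \cite{BP}
and Abramovich, Corti and Vistoli \cite{ACV}. Boggi \cite{B} extended Looijenga's method to all
$(g,n)$ and obtained $k(\gm)=m\,|\langle\gm\rangle_K|$, for suitable invariant subgroups $K$. With
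quantum representations, Eyssidieux and Funar (Theorem~1.1 in \cite{EF}) realized the constant odd
functions $k\geq 5$ and, for even $m\geq 10$, the function equal to $2m$ on non-separating curves
and to $m/\gcd(m,4)$ on separating ones.

In these results, the ratios between the values of $k$ are imposed by the construction. At the end
of \S 2 of \cite{EF}, Eyssidieux and Funar raise the problem of understanding which functions $k$
occur. We will show that all sufficiently divisible functions of the topological type do
(Theorem~\ref{uniformization}), so that there is no restriction at all on the ratios. We do not
classify the functions which fail the divisibility condition (cf.\ Question~\ref{question}).

The same issue arises when one tries to extend Looijenga's theorem to the moduli space of
multi-scale differentials of \cite{BCGGM}. This is an instance of Fulton's question whether a variety
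with quotient singularities is the quotient of a smooth variety by a finite group (cf.\ \cite{GS}).
The general results of Kresch and Vistoli \cite{KV} provide smooth finite coverings, but not Galois
ones. We will see that the ramification along a vanishing cycle has to vary with its winding number,
so that functions of the topological type alone are not enough (Remark~\ref{singular}). For this
reason, we work from the start with a larger class of functions.

\section{Functions on curves detected by finite quotients}\label{weights}

\begin{definition}\label{detected}
Let $K$ be an invariant subgroup of $\Pi$. Two curves $\gm$ and $\delta$ are \emph{$K$-equivalent}
if $\langle\gm\rangle_K$ and $\langle\delta\rangle_K$ are conjugate in $G_K$. A function on $\cC$
is \emph{detected by $K$} if it is constant on $K$-equivalence classes.
\end{definition}

This relation is preserved by $\GG$. A function detected by $K$ is also detected by every smaller
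invariant subgroup. We need two examples.

\begin{lemma}\label{type}
The topological type is detected by $K=[[\Pi,\Pi],\Pi]\,\Pi^p$, whose index is a power of $p$.
\end{lemma}

\begin{proof}
Let $\ol S$ be the closed surface underlying $S$ and put $B=H_1(\ol S,\F_p)$. The non-separating
curves form a single type, characterized by having non-zero class in $B$.

Let then $\gm$ separate $S$ into $Y$ and $Y'$. We have to recover the partition of the punctures
and the genera of the two sides. The loops around the punctures span a copy of
$\F_p^n/\langle(1,\ldots,1)\rangle$ in $H_1(S,\F_p)$. Up to sign, the class of $\gm$ is the
characteristic function of the punctures of $Y$, so its span determines the partition.

Let $\omega_Y\in\wedge^2B$ be the sum of the products $a_j\wedge b_j$ over the handles of $Y$. It
has rank $2g(Y)$. If $n\geq 1$, assume that the first puncture is in $Y'$ and fill in the others.
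Then $G_K$ maps onto the free group of class $2$ and exponent $p$ on $2g$ generators, whose
commutator subgroup is $\wedge^2B$. The curve $\gm$ maps to the central element $\pm\omega_Y$, which
gives $g(Y)$.

If $n=0$, the commutator subgroup of $G_K$ is $\wedge^2B/\langle\omega_Y+\omega_{Y'}\rangle$. Thus
$\langle\gm\rangle_K$ determines the plane spanned by $\omega_Y$ and $\omega_{Y'}$. The non-zero
degenerate elements of this plane have ranks $2g(Y)$ and $2g(Y')$.
\end{proof}

For $n\geq 1$, a \emph{framing} $\phi$ of $S$ is a homotopy class of nowhere vanishing vector
fields. We write $\phi(\gm)\in\Z$ for the winding number of an oriented curve $\gm$. It changes sign
with the orientation. The winding numbers of two framings differ by a class in $H^1(S,\Z)$. The next
lemma is close in spirit to Johnson's description \cite{J} of Chillingworth's winding number
homomorphism by means of a nilpotent quotient of $\Pi$.

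\begin{lemma}\label{winding}
For every framing $\phi$ and every integer $r\geq 1$, the function $\gm\mapsto\gcd(r,\phi(\gm))$ is
detected by some invariant subgroup of $\Pi$.
\end{lemma}

\begin{proof}
Present $S$ as the interior of a surface $\Sigma$ made of a disc and finitely many bands $b$. Choose
an orientation preserving immersion $j\co\Sigma\ra\R^2$ which sends the disc to a rectangle in the
lower half-plane and the bands to thin half-annuli in the upper half-plane. Two bands are then
disjoint or cross once. Let $\phi_0$ be the pull-back of the constant framing.

The oriented cores of the bands give free generators $x_b$ of $\Pi$. Let $\alpha_b$ be the dual
linear forms on $A:=H_1(S,\Z)$. Define an alternating form on $A$ by letting
$\langle x_b,x_c\rangle$ be the sign of the crossing of the two cores in the plane, or $0$ if they
do not cross. Let $s_b$ be a cross-cut of the band $b$ near its initial end, away from all crossings.

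For a word $y=y_1\cdots y_m$ in the letters $x_b^{\pm1}$, put
$h(y)=\sum_{i<l}\langle y_i,y_l\rangle$. A \emph{passage} $P$ of $y$ through $s_b$ takes place just
before each letter $x_b$, with sign $\epsilon_P=1$, and just after each letter $x_b^{-1}$, with sign
$\epsilon_P=-1$. It splits the word as $y=y'_Py''_P$. Summing over the passages through $s_b$, define
$$F_b(y)=\sum_P\epsilon_P\,h(y''_Py'_P)\in\Z,\qquad\beta_b(y)=\sum_P\epsilon_P\,[y'_P]\in A.$$
Clearly, $F_b$ is invariant under cyclic permutations of $y$, and $F_b(y^u)=u^2F_b(y)$ for $u\geq 1$.
Moreover,
\begin{gather*}
h(yz)=h(y)+h(z)+\langle y,z\rangle,\qquad\beta_b(yz)=\beta_b(y)+\beta_b(z)+\alpha_b(z)[y],\\
F_b(y)=\alpha_b(y)h(y)-2\langle\beta_b(y),y\rangle.
\end{gather*}
So the reduction modulo $r$ of $([y],h(y),(\beta_b(y))_b)$ is a homomorphism from $\Pi$ to a finite
group. Let $K$ be an invariant subgroup which is contained in its kernel and detects the topological
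type. Then $F_b$ modulo $r$ is a class function on $G_K$.

We now use Whitney's formula (\cite{Wh}; cf.\ \cite{Po} for an arbitrary base point). The rotation
number of a generic immersed closed plane curve, based at a simple point $P$, is
$2\,\mathrm{ind}(P)-\sum_D\epsilon(D)$. Here $\mathrm{ind}(P)$ is the mean of the indices of the
curve about the two regions adjacent to $P$, the sum is over double points, and $\epsilon(D)$ is the
sign of the frame formed by the two tangents at $D$, in the order in which they are met.

Represent a curve $\gm$ by an embedded circle which runs through the bands parallel to their cores,
and let $y$ be its word. Since $\gm$ is simple, the double points of $j(\gm)$ come only from
crossings of bands. Hence, for each passage $P$ through $s_b$,
$$\phi_0(\gm)=2\,\mathrm{ind}(P)-h(y''_Py'_P).$$
Take a point outside $j(\Sigma)$, just beyond the end of $j(s_b)$ which lies to the right of $x_b$.
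The index about this point is a linear form $I_b$ on $A$. As we move from there along $j(s_b)$, the
index of $j(\gm)$ jumps by $\epsilon_P$ at the passage $P$, so its square jumps by
$2\epsilon_P\,\mathrm{ind}(P)$. Multiplying the last formula by $\epsilon_P$ and summing, we get
\begin{equation}\label{whitney}
\alpha_b(\gm)\,\phi_0(\gm)=2I_b(\gm)\alpha_b(\gm)+\alpha_b(\gm)^2-F_b(\gm).
\end{equation}

Let $\delta$ be $K$-equivalent to $\gm$. In $G_K$, it is conjugate to $\gm^u$, for some $u>0$ which
we may choose prime to $r$. Thus $[\delta]\equiv u[\gm]$ and $F_b(\delta)\equiv u^2F_b(\gm)$ modulo
$r$, and (\ref{whitney}) gives
$$u\,\alpha_b(\gm)\phi_0(\delta)\equiv u^2\alpha_b(\gm)\phi_0(\gm)\pmod r\qquad\mbox{for all }b.$$
If $\gm$ is non-separating, the integers $\alpha_b(\gm)$ have no common factor. It follows that
$\phi_0(\delta)\equiv u\phi_0(\gm)$ and, since $\phi-\phi_0$ is linear, that
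$\phi(\delta)\equiv u\phi(\gm)$ modulo $r$. If $\gm$ is separating, the Poincar\'e--Hopf theorem
expresses $|\phi(\gm)|$ in terms of the Euler characteristic of one side and the winding numbers
around its punctures. As $\delta$ has the same type as $\gm$, we then have
$|\phi(\delta)|=|\phi(\gm)|$.
\end{proof}

\section{Representations which single out a curve}\label{selective}

In this section, we find pieces of the homology of a covering of $S$ on which only the twists along
one $K$-equivalence class of curves have infinite order. The first step is to pass to a covering
without separating elevations and without cut pairs. This idea is due to Looijenga (Proposition~2
in \cite{L}) and was extended to a cofinal family of coverings by Boggi (\S 3 of \cite{B}). We
prove the version which we need.

\begin{lemma}\label{cut}
Every invariant subgroup $K_0$ contains an invariant subgroup $K$, of $p$-power index in $K_0$, with
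the following properties. The surface $\ol S_K$ has genus $\geq 2$. For every multicurve $\sg$, the
elevations of the curves of $\sg$ have non-zero and pairwise non-proportional classes in
$H_1(\ol S_K,\F_p)$.
\end{lemma}

\begin{proof}
The group $\Pi$ is residually a finite $p$-group and there are finitely many topological types. So
there is an invariant $K_1$, of $p$-power index in $K_0$, such that all curves and all loops around
punctures have order $\geq 3$ in $G_{K_1}$. Complete $\sg$ to a pants decomposition. By the
Riemann--Hurwitz formula, each component of the inverse image of a pair of pants has positive genus.
Hence so does each component of $\ol S_{K_1}$ cut along the inverse image of $\sg$. In particular,
$\ol S_{K_1}$ has genus $\geq 2$.

Let $K$ be the kernel of $K_1\ra B:=H_1(\ol S_{K_1},\F_p)$. The group $B$ acts on the dual graph of
the inverse image of $\sg$ in $\ol S_K$. Let $e$ be an edge, with ends $v$ and $v'$. The stabilizer
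$B_e$ is spanned by the class of the corresponding curve on $\ol S_{K_1}$, while $B_v$ and $B_{v'}$
are the images of the homology of the adjacent components. These have positive genus, so $B_v/B_e$
and $B_{v'}/B_e$ have dimension $\geq 2$. Choose $a\in B_v$ and $b\in B_{v'}$ linearly independent
modulo $B_e$. Then
$$(e),\qquad(a\cdot e,\ (a+b)\cdot e,\ b\cdot e),\qquad((-a)\cdot e,\ (-a-b)\cdot e,\ (-b)\cdot e)$$
are three paths from $v$ to $v'$, no two of which share an edge. Therefore, the removal of one or two
edges never disconnects the graph. To conclude, recall that disjoint circles with connected
complement have linearly independent classes modulo $p$.
\end{proof}

Let now $X$ be a closed oriented surface of genus $\geq 2$ and $\pi$ its fundamental group. We write
$\chi\cdot\chi'\in\F_p$ for the cup product on $H^1(X,\F_p)$. Let $U$ be the group of upper
unitriangular matrices over $\F_p$ with rows and columns indexed by $0,\ldots,q$, and let $E_{i,j}$
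be the matrix units. By \cite{Dw}, the next lemma amounts to the vanishing of Massey products on
$X$, a familiar property of Demushkin groups (cf.\ \cite{MT}).

\begin{lemma}\label{lifting}
Let $\chi_1,\ldots,\chi_q\in H^1(X,\F_p)$ be non-zero classes with $\chi_i\cdot\chi_{i+1}=0$ for
$i<q$. Then there is a homomorphism $\pi\ra U$ whose $(i-1,i)$ entry is $\chi_i$, for all $i$.
\end{lemma}

\begin{proof}
Let $U_d$ be the subgroup of matrices whose $(i,j)$ entries vanish for $0<j-i<d$, so that
$[U_d,U_{d'}]\subset U_{d+d'}$. Assign to the standard generators of $\pi$ any matrices with the
required entries, and let $R\in U_2$ be the value of the surface relator. Its $(i-1,i+1)$ entry is
$\chi_i\cdot\chi_{i+1}$, hence $R\in U_3$.

Assume that $R\in U_d$, with $3\leq d\leq q$. Given $0\leq i\leq q-d$ and $\theta\in H^1(X,\F_p)$,
multiply the matrix of each generator $x$ by $1+\theta(x)E_{i,i+d-1}$. This does not affect the
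prescribed entries. Modulo $U_{d+1}$, its only effect on $R$ is to add $\theta\cdot\chi_{i+d}$ to the
$(i,i+d)$ entry and, if $i>0$, to add $\chi_i\cdot\theta$ to the $(i-1,i+d-1)$ entry. Since
$\chi_{i+d}\neq 0$, a suitable $\theta$ makes the $(i,i+d)$ entry zero. Doing this for
$i=q-d,\ldots,0$, in this order, we get $R\in U_{d+1}$. By induction, we reach $R=1$.
\end{proof}

Building on work of Farb and Hensel \cite{FH}, Malestein and Putman \cite{MP} constructed
representations of free groups in which no element with non-zero class modulo $p$ fixes a non-zero
vector. They induce a central character from a finite $p$-group. Klukowski \cite{Kl} extended their
approach to closed surfaces. We use the same device, but leave one line of classes exempt.

\begin{proposition}\label{line}
For every line $\ell\subset H_1(X,\F_p)$, there is a finite dimensional complex representation $W$ of
$\pi$, factoring through a finite $p$-group, such that, for all $x\in\pi$ with $[x]\neq 0$ in
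$H_1(X,\F_p)$,
$$W^x\neq 0\quad\Longleftrightarrow\quad[x]\in\ell.$$
\end{proposition}

\begin{proof}
Let $\ld$ be any line in $H_1(X,\F_p)$ and $a$ a generator of $\ld$. Consider the graph whose
vertices are the classes $\chi$ with $\chi(a)=1$, two of them being adjacent when their cup product
is zero. Each vertex is adjacent to itself. We claim that the graph is connected.

Let $\alpha$ be the class such that $\chi\cdot\alpha=\chi(a)$ for all $\chi$, and fix a vertex
$\chi_0$. The vertices are the classes $\chi_0+c\alpha+\eta$, where $c\in\F_p$ and $\eta$ lies in
the non-zero symplectic space $\langle\chi_0,\alpha\rangle^\perp$. The product of two of them is
$c'-c+\eta\cdot\eta'$. So a vertex with $\eta=0$ is adjacent to one with $\eta\neq 0$, a vertex with
$\eta\neq 0$ is adjacent to one with $c=0$, and the latter is adjacent to $\chi_0$. This proves the
claim.

Fix a large power $q$ of $p$. For each $\ld$, there is then a walk $\chi_1,\ldots,\chi_q$ which
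visits every vertex. Let $\rho_\ld\co\pi\ra U$ be given by Lemma~\ref{lifting}. In characteristic $p$,
$$\rho_\ld(x)^q=1+(\rho_\ld(x)-1)^q=1+\chi_1(x)\cdots\chi_q(x)\,E_{0,q}.$$
The coefficient of $E_{0,q}$ is non-zero if $[x]$ generates $\ld$. It is zero if $[x]\notin\ld$,
because then some vertex of the graph vanishes on $x$.

Let $P$ be the image of $(\rho_\ld)_\ld\co\pi\ra\prod_\ld U$. Let $C$ be the group of elements of
$P$ of the form $(1+c_\ld E_{0,q})_\ld$. It is central and elementary abelian. Define a character of
$C$ by
$$\psi=\exp\Big(\frac{2\pi\sqrt{-1}}{p}\sum_{\ld\neq\ell}c_\ld\Big)$$
and put $W=\Ind_C^P\psi$. Let $[x]\neq 0$ and let $\bar x$ be the image of $x$ in $P$. Then
$\bar x^q$ lies in $C$ and has exactly one non-zero coordinate $c_\ld$, namely for $\ld=\F_p[x]$. In
particular, $\bar x^q$ generates $\langle\bar x\rangle\cap C$. The restriction of $W$ to
$\langle\bar x\rangle$ is a multiple of the representation induced by $\psi$ from this intersection.
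Thus $W^x\neq 0$ if and only if $\psi(\bar x^q)=1$, that is, if and only if $\F_p[x]=\ell$.
\end{proof}

Let $K$ be as in Lemma~\ref{cut} and let $L\subset K$ be invariant. For a representation $V$ of
$G_L$, let $\cC(V)$ be the set of curves $\delta$ such that $\langle\delta\rangle_L$ fixes a non-zero
vector of $V$. For a curve $\gm$, let $E_\gm\subset H_1(\ol S_L,\Q)$ be the span of its elevations.
It is a quotient of the permutation module $\Q[G_L/\langle\gm\rangle_L]$. Hence, for $V$ irreducible,
\begin{equation}\label{support}
V\mbox{ occurs in }E_\gm\quad\Longrightarrow\quad\gm\in\cC(V).
\end{equation}

\begin{definition}\label{def selective}
An irreducible rational representation $V$ of $G_L$ is \emph{selective} if $\cC(V)$ is non-empty,
is contained in one $K$-equivalence class, and contains at most one curve of each multicurve.
\end{definition}

\begin{proposition}\label{enough}
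Let $K$ be as in Lemma~\ref{cut}. There is an invariant subgroup $L$, of $p$-power index in $K$, such
that, for every curve $\gm$, some selective representation of $G_L$ occurs in $E_\gm$.
\end{proposition}

\begin{proof}
For invariant $L$, the conclusion for $\gm$ implies the conclusion for its whole $\GG$-orbit, by
lifting homeomorphisms. So it is enough to treat one curve $\gm$ of each type. Choose an elevation
$\td\gm\subset S_K$ and let $\ell$ be the line which it spans in $H_1(\ol S_K,\F_p)$.
Proposition~\ref{line} gives a representation $W$ of $\pi_1(\ol S_K)$, and so of $K$. Let $L$ be the
intersection of the kernels of these finitely many representations and of all their images under
the automorphisms of $\Pi$ which represent elements of $\GG$. It is invariant and of $p$-power index
in $K$. Put $M=\Ind_{K/L}^{G_L}W$.

By Mackey's formula, the space of vectors of $M$ fixed by a curve $\delta$ is isomorphic to the sum
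of the spaces $W^{\td\delta}$, over the elevations $\td\delta\subset S_K$. These elevations have
non-zero classes. So $\delta\in\cC(M)$ if and only if $\delta$ has an elevation $\td\delta$ with
class on $\ell$. By Lemma~\ref{cut}, this happens for at most one curve of a multicurve, and
$\td\delta$ is unique. It follows that the stabilizer of $\ell$ in $G_K$ is the stabilizer of
$\td\delta$, which is conjugate to $\langle\delta\rangle_K$. Thus all curves of $\cC(M)$ are
$K$-equivalent.

Let $E\subset E_\gm$ be the span of the circles of $\ol S_L$ lying over $\td\gm$. The relations
between them are generated by the boundaries of the complementary components. Since
$Y:=S_K\ssm\td\gm$ is connected, the group $K/L$ permutes these components transitively, with
stabilizer the image of $\pi_1(Y)$. This gives an exact sequence
$$0\ra\Hom_{K/L}(E,W)\ra W^{\td\gm}\ra W^{\pi_1(Y)}.$$
The middle term is non-zero. The last one vanishes, because $Y$ has positive genus and so carries a
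loop whose class is not on $\ell$. By semisimplicity and Frobenius reciprocity, $M$ and
$E_\gm\otimes\C$ then have a common irreducible constituent. Let $V$ be the irreducible rational
representation whose complexification contains it. It occurs in $E_\gm$. Galois conjugation
preserves dimensions of fixed spaces, so $\gm\in\cC(V)\subset\cC(M)$, and $V$ is selective.
\end{proof}

\section{Levels with prescribed ramification}\label{main section}

\begin{theorem}\label{main}
Let $K_0$ be an invariant subgroup of $\Pi$. There is an integer $N\geq 1$ with the following
property. For every function $w\co\cC\ra\Z_{>0}$ detected by $K_0$, there is a congruence subgroup
$\Ld_w\leq\GG(p)$ which has ramification $Nw$ and is normalized by every element of $\GG$ preserving
$w$. If the index of $K_0$ is a power of $p$, then $N$ can be taken to be a power of $p$.
\end{theorem}

\begin{proof}
Intersect $K_0$ with the subgroup of Lemma~\ref{type} and apply Lemma~\ref{cut}. We get an invariant
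subgroup $K$ which detects the topological type as well as all the functions $w$ in the statement.
Let $L$ be given by Proposition~\ref{enough}. Put $G=G_L$ and $H=H_1(\ol S_L,\Z)$. Let $N_0$ be $p$
times the exponent of $G$ and set $N=N_0^2$. If $G_{K_0}$ is a $p$-group, so is $G$, which gives the
last assertion.

We first recall the representation attached to a Looijenga level (cf.\ \S 2 of \cite{B}). Let
$\td\GG<\aut(H)$ be the group induced by all lifts of elements of $\GG$. By (S), the normal subgroup
$G$ of $\td\GG$ acts faithfully on $H/pH$. So the kernel of the action of $\td\GG$ on $H/pH$ meets
$G$ trivially, and hence commutes with it. Let $\GG_1\unlhd\GG$ be the group of mapping classes $f$
which have a lift acting trivially on $H/pH$. The action $t(f)$ of this lift on $H$ is uniquely
determined, and we get a homomorphism
$$t\co\GG_1\ra\aut_G(H).$$

Let $d$ be the order of $\langle\gm\rangle_L$. The power $\tau_\gm^d$ lifts to the product of the
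twists along the elevations $\td\gm\subset S_L$. Since $p$ divides $N_0/d$, we have
$\tau_\gm^{N_0}\in\GG_1\cap\GG(p)$ and
$$t(\tau_\gm^{N_0})=1+X_\gm,\qquad\mbox{where}\qquad
X_\gm(x)=\frac{N_0}{d}\sum_{\td\gm}(x\cdot\td\gm)\,\td\gm.$$
The operator $X_\gm$ commutes with $G$, and $X_\gm X_\delta=0$ if $\gm$ and $\delta$ are equal or
disjoint. Moreover, $x\cdot X_\gm(x)$ is a positive multiple of $\sum(x\cdot\td\gm)^2$. So, over
$\Q$, the kernel of $X_\gm$ is the orthogonal of $E_\gm$, and its image is all of $E_\gm$.

Let $\cR$ be the finite set of isomorphism classes of selective representations of $G$. For
$V\in\cR$, let $H_V$ be the intersection of $H$ with the $V$-isotypic component of $H\otimes\Q$. It
is a primitive sublattice, preserved by $t(\GG_1)$. By (\ref{support}), the operator $X_\gm$
vanishes on $H_V$ unless $\gm\in\cC(V)$. By Proposition~\ref{enough}, it does not vanish on all the
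$H_V$. We can thus define $c_\gm$ as the largest integer such that
$$X_\gm(H_V)\subset c_\gm H_V\qquad\mbox{for all }V\in\cR.$$
A lift of $f\in\GG$ conjugates $X_\gm$ to $X_{f(\gm)}$ and carries $H_V$ to $H_{V'}$, where
$V'\in\cR$ and $\cC(V')=f(\cC(V))$. Hence $c_\gm$ depends only on the topological type of $\gm$.

Let now $w$ be given. For $V\in\cR$, put
$$m_V=N_0\,c_\gm\,w(\gm),\qquad\gm\in\cC(V).$$
This does not depend on $\gm$, since the curves of $\cC(V)$ are $K$-equivalent. Define
$$\Ld_w=\{f\in\GG_1\cap\GG(p)\mid t(f)\mbox{ acts trivially on }H_V/m_VH_V
\mbox{ for all }V\in\cR\}.$$
If $f$ preserves $w$, then $m_{V'}=m_V$ in the above notation, so $f$ normalizes $\Ld_w$. If $m$ is a
common multiple of $p$ and the $m_V$, then $\Ld_w$ contains the kernel of
$\GG\ra\out(\Pi/[L,L]L^m)$. So it is a congruence subgroup.

Let $\sg$ be a multicurve. On each $H_V$, at most one of the operators $X_\gm$, for $\gm\in\sg$, is
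non-zero. By the definition of $c_\gm$, we therefore have, for any integers $a_\gm$,
\begin{equation}\label{divisibility}
\sum_{\gm\in\sg}a_\gm X_\gm\equiv 0\mbox{ on every }H_V/m_VH_V
\quad\Longleftrightarrow\quad N_0\,w(\gm)\mid a_\gm\mbox{ for all }\gm\in\sg.
\end{equation}
Let $f=\prod_{\gm\in\sg}\tau_\gm^{a_\gm}$. If $f\in\Ld_w$, then $f^{N_0}\in\Ld_w$ and
$t(f^{N_0})=1+\sum a_\gm X_\gm$. By (\ref{divisibility}), all $a_\gm$ are divisible by $N_0$. On the
other hand, whenever all $a_\gm$ are divisible by $N_0$, we have $f\in\GG_1\cap\GG(p)$ and
$t(f)=1+\sum(a_\gm/N_0)X_\gm$. By (\ref{divisibility}) again, such an $f$ is in $\Ld_w$ if and only
if $N_0^2\,w(\gm)$ divides $a_\gm$ for all $\gm$. Thus $\Ld_w$ has ramification $Nw$.
\end{proof}

Following Wise \cite{Wi}, a finite family of elements of a group is said to be \emph{omnipotent}
when their orders in finite quotients can be prescribed independently, up to a fixed common factor.
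Applying the theorem to the subgroup of Lemma~\ref{type}, we get:

\begin{corollary}\label{omnipotence}
There is a power $N$ of $p$, depending only on $g$, $n$ and $p$, such that every $\GG$-invariant
function $k\co\cC\ra N\Z_{>0}$ is the ramification of a normal congruence subgroup of $\GG$
contained in $\GG(p)$. In particular, Dehn twists of distinct topological types are omnipotent in
$\GG$.
\end{corollary}

The construction also has a counterpart in characteristic zero.

\begin{corollary}\label{linear}
Let $\cA\subset\cC$ be any union of topological types. There is a representation
$\GG\ra\mathrm{GL}_d(\Z)$ in which a multitwist $\prod_{\gm\in\sg}\tau_\gm^{a_\gm}$ has finite order
if and only if $a_\gm=0$ for all $\gm\in\sg\cap\cA$.
\end{corollary}

\begin{proof}
Consider the sum of the $\GG_1$-modules $H_V$ with $\cC(V)\subset\cA$. The $N_0$-th power of the
multitwist acts on it by the unipotent operator $1+\sum a_\gm X_\gm$, which is the identity exactly
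under the stated condition. This condition is invariant under conjugation in $\GG$, so the
representation induced from $\GG_1$ to $\GG$ has the required property.
\end{proof}

For instance, there is an integral representation of $\GG$ in which all non-separating twists have
finite order and all separating twists have infinite order.

\section{Smooth Galois coverings of moduli of stable curves}\label{stable}

We translate the above results into geometry by a local monodromy computation, as in \cite{L} and
\cite{BP}. It is convenient to state it for a general compactified substack of $\cM_{g,n}$.

Let $\cX$ be a connected smooth proper Deligne--Mumford stack over $\C$, with projective coarse
space $X$. Assume that the complement $\cX^\circ$ of a normal crossing divisor in $\cX$ is a locally
closed substack of $\cM_{g,n}$, and let $\rho\co\pi_1(\cX^\circ)\ra\GG$ be the monodromy. Every
boundary point has a chart $[U/A]$, where $U$ is a ball with a linear action of a finite group $A$
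and the boundary has equation $z_1\cdots z_s=0$. Let $U^\circ$ be the complement of the boundary in
$U$. It is aspherical, with fundamental group $\Z^s$. We assume that $\rho$ maps $\Z^s$ injectively
to $\Tw(\sg)$, for some multicurve $\sg$, and we write $\rho_\Q\co\Q^s\ra\Q^\sg$ for the linear
extension.

\begin{proposition}\label{criterion}
Let $\Ld\leq\GG(p)$ be a finite index subgroup normalized by the image of $\rho$. Suppose that, for
each such chart, there are positive integers $d_i$ with
$$\rho_\Q^{-1}(\Ld\cap\Tw(\sg))=\bigoplus_{i=1}^sd_i\Z.$$
Let $Y^\circ\ra\cX^\circ$ be the \'etale Galois covering defined by $\rho^{-1}(\Ld)$, and $Q$ its
group. Then the normalization $Y$ of $X$ in $Y^\circ$ is a smooth projective variety and $X=Y/Q$.
Over the chart $U$, it is obtained by extracting a $d_i$-th root of each $z_i$.
\end{proposition}

\begin{proof}
The automorphism groups of the points of $\cX^\circ$ are finite and inject in $\GG$, while $\Ld$ is
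torsion-free. So $Y^\circ$ is a manifold. The normalization $Y$ is finite over $X$, hence projective,
and $Y/Q=X$ because $X$ is normal.

The group $E=\pi_1([U^\circ/A])$ contains $\Z^s$ with finite index. Let $Z$ be a component of the
inverse image of $[U^\circ/A]$ in $Y^\circ$. It is an aspherical manifold, whose fundamental group is
the inverse image $E_\Ld$ of $\Ld$ in $E$. Thus $E_\Ld$ is torsion-free. The kernel of $E\ra\GG$ is
contained in $E_\Ld$ and is finite, since it meets $\Z^s$ trivially. So $E\ra\GG$ is injective.

If $x\in E_\Ld$, a non-zero power of $\rho(x)$ lies in $\rho(\Z^s)$. By (I), the element $\rho(x)$
lies in $\Ld\cap\Tw(\sg)$, and it is in the image of $\rho_\Q$. By hypothesis, it then belongs to
$\rho(\bigoplus d_i\Z)$. It follows that $E_\Ld=\bigoplus d_i\Z$. Therefore, $Z$ is the covering of
$U^\circ$ given by $z_i=\zeta_i^{d_i}$. The same equations define a smooth space, finite over $U/A$,
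in which $Z$ is dense. By uniqueness of normalization, this is the corresponding open subset of $Y$.
\end{proof}

Let $k$ be a $\GG$-invariant function on $\cC$, that is, a positive integer for each boundary divisor
of $\ccM_{g,n}$. As in \cite{EF}, let $\ccM_{g,n}[k]$ be the smooth stack obtained from $\ccM_{g,n}$
by extracting locally a $k(\gm)$-th root of the smoothing parameter of each node with vanishing cycle
$\gm$. Its fundamental group is the quotient $\GG[k]$ of $\GG$ by the subgroup generated by all the
$\tau_\gm^{k(\gm)}$.

\begin{theorem}\label{uniformization}
For every odd prime $p$, there is a power $N$ of $p$, depending only on $g$, $n$ and $p$, such that,
if all values of $k$ are divisible by $N$, then
$$\ccM_{g,n}[k]\cong[Y/Q],$$
where $Y$ is a smooth projective variety and $Q$ a finite congruence quotient of $\GG$. Moreover,
$\GG[k]$ is the fundamental group of a smooth projective variety.
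\end{theorem}

\begin{proof}
Let $\Ld$ be given by Corollary~\ref{omnipotence}. In a Kuranishi chart of $\ccM_{g,n}$, the $z_i$
are the smoothing parameters of the nodes, and $\rho$ sends the standard basis of $\Z^s$ to the
twists $\tau_{\gm_i}$ along their vanishing cycles. Proposition~\ref{criterion} applies with
$d_i=k(\gm_i)$, and its local description of $Y$ identifies $[Y/Q]$ with $\ccM_{g,n}[k]$.

By a construction of Serre \cite{Se}, there is a simply connected smooth projective variety $T$ with
a free action of $Q$. The smooth projective variety $(Y\times T)/Q$ has the same fundamental group
as $[Y/Q]$.
\end{proof}

\section{Smooth Galois coverings of moduli of multi-scale differentials}\label{differentials}

Let $\mu=(m_1,\ldots,m_n)$, with $n\geq 1$, be a tuple of integers with sum $2g-2$. The projectivized
stratum $\PP\Omega\cM_{g,n}(\mu)$ is the substack of $\cM_{g,n}$ of pointed Riemann surfaces
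$(C,P_1,\ldots,P_n)$ such that $\sum m_iP_i$ is the divisor of a meromorphic differential $\omega$.
Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM} compactified it to a smooth proper
Deligne--Mumford stack $\PP\Xi\ccM_{g,n}(\mu)$ with normal crossing boundary. Its coarse space is
projective, by \cite{CCM} or Theorem~1.3 in \cite{CGHMS}. We need the following description of its
boundary charts from \cite{BCGGM} (cf.\ also \cite{CMZ}).

\begin{enumerate}
\item A boundary point determines a stable pointed curve with a non-zero meromorphic differential on
each component. Away from the nodes and marked points, this differential is a limit of scalar
multiples of the differentials of nearby smooth curves.
\item The vertices of the dual graph are distributed among levels $0,-1,\ldots,-l$, none of which is
empty. An edge $e$ is \emph{horizontal} if its ends are on the same level, and then the differential
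has simple poles at the node. Otherwise, $e$ is \emph{vertical}, and the differential has order
$\kappa_e-1$ on the upper branch and $-\kappa_e-1$ on the lower one, for an integer $\kappa_e\geq 1$.
Only finitely many such decorated graphs occur.
\item For a vertical edge $e$ from level $-i'$ to level $-i''$, where $i'<i''$, put
$J(e)=\{i'+1,\ldots,i''\}$. Let $\ell_i$ be the least common multiple of the $\kappa_e$ with
$i\in J(e)$. There is a chart whose boundary coordinates are $t_1,\ldots,t_l$ and one coordinate
$x_e$ for each horizontal edge. Up to a unit, the smoothing parameter of a horizontal node is $x_e$,
and that of a vertical node is $\prod_{i\in J(e)}t_i^{\ell_i/\kappa_e}$.
\end{enumerate}

\begin{theorem}\label{multi-scale}
For every $\mu$, the coarse space of each connected component $\cX$ of $\PP\Xi\ccM_{g,n}(\mu)$ is the
quotient of a smooth projective variety $Y$ by a finite group. More precisely, $Y$ is the
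normalization of this coarse space in an \'etale Galois covering of the open stratum $\cX^\circ$
defined by a congruence subgroup of $\GG$.
\end{theorem}

\begin{proof}
Identify $S$ with the punctured surface at a base point of $\cX^\circ$. The vector field on which
$\omega$ takes the value $1$ defines a framing $\phi$. Multiplying $\omega$ by a constant does not
change its homotopy class, so the monodromy group of $\cX^\circ$ preserves $\phi$. Let $r$ be a
common multiple of all the integers $\kappa_e$ which occur in the boundary of $\cX$, and put
$$w(\gm)=\frac{r}{\gcd(r,\phi(\gm))}.$$
By Lemma~\ref{winding} and Theorem~\ref{main}, there are an integer $N$ and a congruence subgroup
$\Ld\leq\GG(p)$ which has ramification $Nw$ and is normalized by the monodromy group. Let us check
the hypotheses of Proposition~\ref{criterion}.

Fix a boundary chart as above and let $\sg=\{\gm_e\}$ be the multicurve of vanishing cycles. A small
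circle around a point of order $\kappa-1$ of a differential has winding number $\pm\kappa$. By items
1 and 2, it follows that $w(\gm_e)=r/\kappa_e$ if $e$ is vertical, and $w(\gm_e)=1$ if $e$ is
horizontal.

Write an element of $\pi_1(U^\circ)\otimes\Q$ as $v=(s_1,\ldots,s_l,(y_e))$, where $s_i$ corresponds
to $t_i$ and $y_e$ to $x_e$. By item 3, the coordinate of $\rho_\Q(v)$ along $\gm_e$ is
$$\frac{1}{\kappa_e}\sum_{i\in J(e)}\ell_is_i\quad\mbox{for $e$ vertical},\qquad\qquad
y_e\quad\mbox{for $e$ horizontal}.$$
Give each vertex of level $-i$ the \emph{height} $\ell_1s_1+\cdots+\ell_is_i$. The sum over $J(e)$ is
then the difference between the heights of the ends of $e$. The dual graph is connected, no level is
empty and the top level has height $0$. In particular, $\rho_\Q$ is injective.

Now $\rho_\Q(v)$ lies in $\Ld\cap\Tw(\sg)=\bigoplus Nw(\gm_e)\Z$ if and only if every $y_e$ lies in
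$N\Z$ and the height difference along every vertical edge lies in $Nr\Z$. Along a horizontal edge,
the height difference is zero. So the second condition means that all heights lie in $Nr\Z$, that is,
that $\ell_is_i\in Nr\Z$ for all $i$. Therefore,
$$\rho_\Q^{-1}(\Ld\cap\Tw(\sg))=\bigoplus_{i=1}^l\frac{Nr}{\ell_i}\Z\ \oplus
\bigoplus_{e\ \mathrm{horizontal}}N\Z.$$
Each $\ell_i$ divides $r$, so Proposition~\ref{criterion} applies.
\end{proof}

\begin{remark}\label{singular}
The level structures which give smooth Galois coverings of $\ccM_{g,n}$ do not suffice here. Consider
a triangle with one vertex on each of three levels, with $\kappa=1$ on the two short edges and
$\kappa=2$ on the long one. It occurs for $\mu=(3,2,1)$, with vertices of genus $2$, $1$, $0$, from
top to bottom, carrying the zeros of order $1$, $2$, $3$. The multitwists in the local monodromy form
the twist group of \cite{BCGGM}, which in this case is
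$$T=\{(a_1,a_2,a_3)\in\Z^3\mid a_1+a_2=2a_3\}.$$
Let $\Ld\leq\GG(p)$ be normal in $\GG$ and have ramification $k$. The three vanishing cycles are
non-separating, so $k$ takes the same value $k_0$ on them, and $\Ld\cap T=k_0T$. The cone
$a_1,a_2\geq 0$ has multiplicity $2$ in this lattice. So the corresponding covering has a
transversal $A_1$ singularity, whatever $k$ is.
\end{remark}

Some hypothesis on $k$ is needed in Theorem~\ref{uniformization}. For $g\geq 2$, the group $\GG$ is
generated by non-separating twists, so the value $1$ on non-separating curves forces the value $1$
everywhere. However, our method always introduces a common factor, which comes from the exponent of
the group $G_L$. It leaves open the following:

\begin{question}\label{question}
Is $\ccM_{g,n}[k]$ the quotient stack of a smooth projective variety by a finite group as soon as
all the values of $k$ are large enough, even if they have no common factor?
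\end{question}

\end{document}
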